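\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Plo}{P_{\mathrm{LO}}}
\newcommand{\Pac}{P_{\mathrm{AC}}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{A finite basis theorem for all facets\\ of the linear ordering polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz (1978) proved a finite basis theorem for $\alpha$-critical graphs, and Lipt\'ak and Lov\'asz (2000) extended it to all facets of stable set polytopes. Doignon, Fiorini and Joret (2009) derived such a theorem for one family of facets of the linear ordering polytope, the graphical inequalities. Here we prove a finite basis theorem that applies to every facet of that polytope. Each facet says that the backward arcs of some weighted digraph have total weight at least $k$, and we call the integer $k$ its level. We show that a facet of level $k$ involves only $2^{O(k\log k)}$ nodes. Thus, up to relabelling, the linear ordering polytopes of all dimensions together have finitely many facets of each level. We obtain similar theorems for the acyclic subgraph polytope and for digraphs that are critical for the feedback vertex set number. Finally, we construct facets of level $k$ with more than $2^{k/14}$ nodes, so exponential growth is unavoidable.
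\end{abstract}

\section{Introduction}

A graph is $\alpha$-critical if each of its edges is needed to keep its stability number from growing. Two finiteness theorems govern these graphs. Those with a given vertex cover number and no isolated vertex are finite in number~\cite{EG61,EHM64}. The connected ones with a given positive defect, that is, order minus twice the stability number, are odd subdivisions of finitely many graphs~\cite{L78}. Lipt\'ak and Lov\'asz~\cite{LL00} extended the second theorem to weighted graphs, and so obtained a classification principle for all facets of stable set polytopes.

Much less is known about the linear ordering polytope. Doignon, Fiorini and Joret~\cite{DFJ09} transferred the theorem of Lipt\'ak and Lov\'asz to the facets defined by graphical inequalities, a family that includes the fences of~\cite{GJR85lop} and the inequalities of Koppen~\cite{K95}. Many facets lie outside this family, starting with the M\"obius ladders~\cite{GJR85lop}. Fiorini~\cite{F06} even showed that any facet of any 0/1-polytope can be turned into a facet of the closely related acyclic subgraph polytope. To our knowledge, no finite basis theorem has been available for arbitrary facets of either polytope.

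The purpose of this paper is to give one. We grade facets by their \emph{level}, the right-hand side of the defining inequality when it is written as a lower bound on the weight of a feedback arc set. Our main result is that a facet of level $k$ involves at most $2^{O(k\log k)}$ nodes. This is not evident even for $k=2$, since a digraph that becomes acyclic after two deletions can still be arbitrarily large and complicated. We also prove a lower bound of $2^{\Omega(k)}$, and we leave open the factor $\log k$ in the exponent.

The level corresponds to the vertex cover number rather than to the defect, so our theorem and that of~\cite{DFJ09} do not imply one another. There is a reason for this choice. The natural analogue of the defect is the gap between a facet and the usual linear relaxation. Our examples have gap at most $1$, and yet their degrees are unbounded.

The upper bound combines linear algebra with the pushing technique of Marx~\cite{M06} and of Chen, Liu, Lu, O'Sullivan and Razgon~\cite{CLLOR08}, and with the description of minimum cuts due to Picard and Queyranne~\cite{PQ80}. One step limits the number of places where two flows interact. Questions of that kind occur in network coding~\cite{LSB06}, and the potential function we use is akin to the union and intersection argument in~\cite[Section~4]{DFJ09}. The lower bound is related to the recent proofs that the directed feedback vertex set problem has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{Ker1,Ker2}. We do not use those results, and we claim no priority for the idea of encoding exponentially many choices with few deletions. Our task is to do so within a single facet.

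Section~\ref{sec-prelim} contains the definitions and two elementary lemmas. In Section~\ref{sec-main} we state the main results and derive the finite basis theorems from a bound on the dimension of the space spanned by minimum feedback arc sets. That bound is proved in Section~\ref{sec-dim}. The large facets are constructed in Section~\ref{sec-large}.

\section{The linear ordering and acyclic subgraph polytopes}
\label{sec-prelim}

Digraphs are finite, may have parallel arcs, and have no loops unless we say otherwise. Paths and cycles are directed. A \emph{feedback arc set} is a set of arcs meeting every cycle, and a \emph{feedback vertex set} is a set of nodes meeting every cycle. Their minimum sizes in a digraph $D$ are denoted by $\tau(D)$ and $\varphi(D)$. The \emph{cyclomatic number} of a digraph $D=(V,A)$ with $c$ weak components is $\cyc(D)=|A|-|V|+c$.

\subsection{Facets and their level}

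An ordering $\prec$ of a set of $n$ nodes is represented by the vector $x$ with $x_{ij}=1$ if $i\prec j$ and $x_{ij}=0$ otherwise. The \emph{linear ordering polytope} $\Plo^n$ is the convex hull of these vectors. Its affine hull is defined by the equations $x_{ij}+x_{ji}=1$~\cite{GJR85lop}. Hence every facet is defined by exactly one inequality
\begin{equation}
\label{eq-normal}
\sum_{ij\in A} a(ij)\,x_{ji}\ \ge\ k
\end{equation}
in which $A$ contains no two opposite arcs and the weights $a(ij)$ are positive integers with greatest common divisor $1$. We call $k$ the \emph{level} of the facet. Its \emph{support} is the weighted digraph formed by the arcs of $A$ and their ends.

An arc $ij$ is \emph{backward} if $j\prec i$. The backward arcs of an ordering form a feedback arc set, and every feedback arc set contains the backward arcs of some ordering. So $k$ is the minimum weight of a feedback arc set of the support. Orderings attaining this value are called \emph{optimal}. The facets of level $0$ are given by $x_{ji}\ge0$, and the triangle inequalities $x_{ji}+x_{hj}+x_{ih}\ge1$ define facets of level $1$.

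For comparison, we recall the earlier finite basis theorem. Let $(G,a)$ be a vertex-weighted graph and let $\beta$ be the maximum of $a(S)-|E(G[S])|$ over $S\subseteq V(G)$. Its \emph{graphical inequality} is
\[
\sum_{v\in V(G)}a(v)\,x_{v'v}+\sum_{vw\in E(G)}(x_{vw'}+x_{wv'})\ \ge\ a(V(G))-\beta,
\]
and its \emph{subdefect} is $a(V(G))-2\beta$. The graph is \emph{facet-defining} if it has at least three vertices, its weights are positive integers, and the inequality defines a facet.

\begin{theorem}[Doignon, Fiorini and Joret~\cite{DFJ09}]
\label{th-dfj}
The facet-defining graphs with a given subdefect $\lambda\ge1$ have maximum degree at most $2\lambda$. They arise from finitely many such graphs by replacing edges with paths of odd length whose inner vertices have weight $1$.
\end{theorem}

The \emph{acyclic subgraph polytope} $\Pac^n$ is the convex hull of the incidence vectors of the acyclic arc sets in the complete digraph on $n$ nodes~\cite{GJR85ac}. It is full-dimensional, and subsets of acyclic sets are acyclic. So every facet other than the bounds $0\le y_e\le1$ is defined by a unique inequality $\sum_{e\in A}a(e)y_e\le a(A)-k$ with positive integer weights of greatest common divisor $1$. Here $A$ may contain opposite arcs, and $k\ge1$ is again the minimum weight of a feedback arc set. We use the words level and support as before.

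\begin{lemma}
\label{lem-span}
Let $(V,A)$ be the support of a facet of $\Plo^n$ or $\Pac^n$ of level $k\ge1$. Then the incidence vectors of its minimum weight feedback arc sets span $\R^A$.
\end{lemma}
\begin{proof}
Suppose that $b\in\R^A$ is orthogonal to all these vectors. In the case of $\Plo^n$, the function $\sum b(ij)x_{ji}$ vanishes on the facet. It therefore equals $\mu(\sum a(ij)x_{ji}-k)$ on $\Plo^n$, for some $\mu\in\R$. The variables $x_{ji}$ with $ij\in A$ are part of a coordinate system on the affine hull, so $b=\mu a$ and $\mu k=0$. Thus $b=0$. For $\Pac^n$, use the variables $1-y_e$ instead.
\end{proof}

\subsection{Critical digraphs}

A digraph $H$ is \emph{critical} if $\varphi(H-e)<\varphi(H)$ for every arc $e$. Replacing each edge of a graph with two opposite arcs gives a critical digraph exactly when the graph is $\alpha$-critical.

The \emph{split digraph} $\widehat H$ has two nodes $v^-,v^+$ and an arc $v^-v^+$ for every node $v$ of $H$, and an arc $u^+v^-$ for every arc $uv$ of $H$. In a feedback arc set of $\widehat H$, an arc $u^+v^-$ can always be replaced by $u^-u^+$, and also by $v^-v^+$. It follows that $\tau(\widehat H)=\varphi(H)$.

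\begin{lemma}
\label{lem-split}
If $H$ is critical and weakly connected with $\varphi(H)\ge1$, then the incidence vectors of the minimum feedback arc sets of $\widehat H$ span $\R^{A(\widehat H)}$.
\end{lemma}
\begin{proof}
By criticality, every arc $u^+v^-$ belongs to a minimum feedback arc set. The two replacements above show that the span contains the difference between the unit vector of $u^+v^-$ and that of either $u^-u^+$ or $v^-v^+$. Since $H$ is weakly connected, the span contains all vectors with coordinate sum $0$. It also contains a vector with coordinate sum $\varphi(H)\neq0$.
\end{proof}

\section{The finite basis theorem and its consequences}
\label{sec-main}

Throughout the paper, let
\[
f(k):=11\,k^3\,64^k\,(k!)^4=2^{O(k\log k)}.
\]

\begin{theorem}
\label{th-main}
For all $n$ and all $k\ge1$, the support of a facet of $\Plo^n$ of level $k$ has at most $2f(k)$ nodes, and its weights are at most $k$. Consequently, for each $k$ there is a finite list of inequalities such that every facet of level $k$, of every linear ordering polytope, is defined by a relabelling of a member of the list.
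\end{theorem}

\begin{theorem}
\label{th-lower}
For every $k=14r+2$ with $r\ge1$, some linear ordering polytope has a facet of level $k$ whose weights all equal $1$ and whose support has more than $2^{k/14}$ nodes.
\end{theorem}

Theorem~\ref{th-main} rests on the following statement. For a set $Y$ of nodes of a digraph $D=(V,A)$, let $\partial Y\in\R^A$ be equal to $1$ on the arcs leaving $Y$, to $-1$ on the arcs entering $Y$, and to $0$ elsewhere. These vectors span the \emph{coboundary space} $\Cob(D)$, whose codimension in $\R^A$ is $\cyc(D)$.

\begin{prop}
\label{prop-dim}
Let $D$ be a digraph with $\tau(D)=k\ge1$ in which every arc belongs to a minimum feedback arc set. Then the incidence vectors of the minimum feedback arc sets span a space of dimension at most $f(k)$ modulo $\Cob(D)$.
\end{prop}

We postpone its proof to Section~\ref{sec-dim}.

\begin{cor}
\label{cor-cyc}
The support $D$ of a facet of $\Plo^n$ or $\Pac^n$ of level $k\ge1$ satisfies $\cyc(D)\le f(k)$. Every arc of $D$ lies on a cycle and has weight at most $k$.
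\end{cor}
\begin{proof}
By Lemma~\ref{lem-span}, every arc lies in a feedback arc set of minimum weight $k$. This gives the second assertion. Let $D'$ be obtained by replacing each arc $e$ with $a(e)$ parallel copies. A minimum feedback arc set of $D'$ contains all copies of an arc or none, so these sets correspond to the minimum weight feedback arc sets of $D$. The linear map that repeats coordinates is injective and sends $\Cob(D)$ onto $\Cob(D')$. By Lemma~\ref{lem-span}, the dimension that Proposition~\ref{prop-dim} bounds for $D'$ is therefore $\cyc(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $D=(V,A)$ be the support. By Corollary~\ref{cor-cyc}, the weights are at most $k$, and every node has an incoming and an outgoing arc.

Suppose that some node $v$ is incident only with the arcs $uv$ and $vw$. Then $u\neq w$. Consider an optimal ordering. If $u\prec w$, then $v$ lies between $u$ and $w$, since otherwise moving it there would reduce the cost. If $w\prec u$, then $v$ does not lie between them, since otherwise moving it to the front would reduce the cost. In both cases exactly one of $uv,vw,wu$ is backward. So the facet is contained in a triangle facet, hence equal to it, and $|V|=3$.

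Otherwise every node has degree at least $3$. Then $f(k)\ge\cyc(D)\ge|A|-|V|\ge|V|/2$.
\end{proof}

An inequality~\eqref{eq-normal} whose support has $s$ nodes defines a facet of $\Plo^n$, $n\ge s$, if and only if it defines a facet of $\Plo^s$. One direction is the trivial lifting theorem of~\cite{GJR85lop}. The other holds because a decomposition into other valid inequalities survives the addition of nodes. We obtain the following count.

\begin{cor}
For every fixed $k\ge1$, the number of facets of $\Plo^n$ of level $k$ is a polynomial in $n$ of degree at most $2f(k)$. If $k=14r+2$ with $r\ge1$, the degree exceeds $2^{k/14}$.
\end{cor}
\begin{proof}
The number equals $\sum_s c_s\binom ns$, where $c_s$ counts the facets of $\Plo^s$ of level $k$ whose support uses all $s$ nodes. Apply Theorems~\ref{th-main} and~\ref{th-lower}.
\end{proof}

For the acyclic subgraph polytope, subdivisions must be allowed, as the cycle inequalities show. When an arc is subdivided, the new arcs inherit its weight.

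\begin{cor}
For every $k\ge1$ there is a finite collection of weighted digraphs, loops allowed, such that the support of every facet of level $k$ of every acyclic subgraph polytope is a subdivision of a member of the collection.
\end{cor}
\begin{proof}
Suppose that a node of the support has just one incoming and one outgoing arc. Each of the two lies in a minimum weight feedback arc set, where it can be replaced by the other. So they have the same weight. After all such nodes are suppressed, every weak component is a loop or has minimum degree at least $3$. The cyclomatic number and the weights are bounded by Corollary~\ref{cor-cyc}.
\end{proof}

Finally, the finiteness theorem of~\cite{EG61,EHM64} for $\alpha$-critical graphs has a directed version.

\begin{cor}
Every weakly connected critical digraph $H$ with $\varphi(H)=k\ge1$ satisfies $\cyc(H)\le f(k)$. In particular, only finitely many of them have minimum out-degree at least $2$.
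\end{cor}
\begin{proof}
We have $\cyc(H)=\cyc(\widehat H)$, and this is at most $f(k)$ by Lemma~\ref{lem-split} and Proposition~\ref{prop-dim}. If all out-degrees are at least $2$, then $|V(H)|<\cyc(H)$.
\end{proof}

\section{The span of the minimum feedback arc sets}
\label{sec-dim}

The proof of Proposition~\ref{prop-dim} has two steps. We first decompose all minimum feedback arc sets into minimum cuts for a bounded family of flows in an acyclic digraph. We then bound the dimension spanned by such cuts.

For a set $Y$ of nodes, let $\out(Y)$ be the set of arcs leaving $Y$, and let $d(Y)=|\out(Y)|$. We use the standard identity
\begin{equation}
\label{eq-sub}
d(Y)+d(Y')=d(Y\cup Y')+d(Y\cap Y')+e(Y,Y'),
\end{equation}
where $e(Y,Y')$ counts the arcs between $Y\setminus Y'$ and $Y'\setminus Y$, in either direction.

A \emph{flow} is a set $\cP$ of arc-disjoint paths, each with at least one arc. A set $J$ of nodes \emph{separates} $\cP$ if it contains the first node of every path and the last node of none. In that case $d(J)\ge|\cP|$, and we call $J$ \emph{tight} for $\cP$ if equality holds. Equivalently, a separating set $J$ is tight if no arc of $\cP$ enters $J$ and no other arc leaves $J$. Tight sets are therefore closed under union and intersection, and they meet each path of $\cP$ in an initial segment.

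We begin with a version of the branching argument for important separators~\cite{M06,CLLOR08}. Fix a digraph, a node $s$, and a set $T$ of nodes with $s\notin T$. A \emph{shore} is a set of nodes that contains $s$ and avoids $T$. For a shore $S$, let $\lambda(S)$ be the minimum of $d(R)$ over the shores $R\supseteq S$. By~\eqref{eq-sub}, the union $M(S)$ of all minimizers is a minimizer. A shore $R$ is \emph{linked} if $\lambda(R)=d(R)$ and every node of $R$ is reachable from $s$ within $R$.

\begin{lemma}
\label{lem-branch}
There is a family $\cS$ of shores with the following properties. For every $c\ge0$, at most $c!$ members $S$ have $\lambda(S)=c$. Every linked shore $R$ contains a member $S$ with $\lambda(S)=d(R)$.
\end{lemma}
\begin{proof}
Put $\{s\}$ in $\cS$. Whenever $S\in\cS$ and $v\notin T$ is the head of an arc of $\out(M(S))$, put $S\cup\{v\}$ in $\cS$. Thus $S$ has at most $\lambda(S)$ children, and each has a larger value of $\lambda$, by the maximality of $M(S)$. By induction, the number of members with $\lambda(S)=c$ is at most $1+\sum_{i<c}i\cdot i!=c!$.

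Let $R$ be linked, and let $S$ be a maximal member of $\cS$ contained in $R$. Then $\lambda(S)\le d(R)$. If the inequality were strict, then $R\not\subseteq M(S)$, because $\lambda(R)=d(R)$. As $R$ is reachable from $s$ within $R$, it would contain the head of an arc of $\out(M(S))$. This contradicts the choice of $S$.
\end{proof}

Let $X$ be a feedback vertex set of a digraph $D$. Define $D^X$ by replacing each $x\in X$ with two nodes: $x^-$, which keeps the incoming arcs, and $x^+$, which keeps the outgoing arcs. This digraph is acyclic and has the same arc set as $D$. Put
\[
Q(m,k):=2^m\,m!\;4^k\,k!.
\]

\begin{lemma}
\label{lem-flows}
Let $\tau(D)=k$ and let $X$ be a feedback vertex set of size $m$. There are a family $\cF$ of fewer than $Q(m,k)$ flows in $D^X$, each with at most $k$ paths, and a set $Z$ of at most $kQ(m,k)$ arcs, with the following property. For every minimum feedback arc set $F$, the set $F\setminus Z$ is a disjoint union of sets $\out(J)\setminus Z$, where each $J$ is tight for a member of $\cF$.
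\end{lemma}
\begin{proof}
We use induction on $m$. If $m=0$, then $k=0$ and we take $\cF$ and $Z$ empty. Assume that $m\ge1$.

For $x\in X$, consider shores in $D^X$ with $s=x^+$, where $T$ consists of all the other copies of nodes of $X$. Let $\cS_x$ be given by Lemma~\ref{lem-branch}. For a shore $R$, let $D_R$ be obtained from $D$ by deleting $x$ and the nodes of $R\setminus\{x^+\}$. We claim that
\begin{equation}
\label{eq-push}
\out(R)\cup F'\text{ is a feedback arc set of $D$ whenever $F'$ is one of $D_R$.}
\end{equation}
Indeed, every cycle of $D$ falls apart in $D^X$ into paths that end in $T$. If the cycle is not contained in $D_R$, one of these paths meets $R$ and must leave it.

We now define $\cF$ and $Z$. Consider every $x\in X$ and $S\in\cS_x$ such that, with $c=\lambda(S)$ and $M=M(S)$, we have $\tau(D_M)=k-c$. By Menger's theorem there is a flow $\cP_S$ of $c$ paths from $S$ to $T$. Put it in $\cF$. Apply the induction hypothesis to $D_M$ and $X\setminus\{x\}$, obtaining $\cF_1$ and $Z_1$. Add $Z_1\cup\out(M)$ to $Z$. For every $\cP_1\in\cF_1$ and every $Z'\subseteq\out(M)$, put $\cP_1\cup Z'$ in $\cF$, viewing the arcs of $Z'$ as paths of length one.

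All these flows have at most $k$ paths. Since $c!\,(k-c)!\le k!$, we have
\[
|\cF|\le m\sum_{c=0}^k c!\,2^c\,Q(m-1,k-c)\le\tfrac12\,Q(m,k)\sum_{c=0}^k2^{-c}<Q(m,k).
\]
Likewise $|Z|\le m\sum_c c!\,\bigl(c+(k-c)Q(m-1,k-c)\bigr)\le kQ(m,k)$.

Let $F$ be a minimum feedback arc set. Let $x$ be the last node of $X$ in a topological ordering of $D-F$, and let $R$ be the set of nodes reachable from $x^+$ in $D^X-F$. By the choice of $x$, the set $R$ is a shore. Moreover $\out(R)\subseteq F$. For any shore $R'\supseteq R$, the set $F\cap A(D_{R'})$ is a feedback arc set of $D_{R'}$ and is disjoint from $\out(R)$. So~\eqref{eq-push} gives
\begin{equation}
\label{eq-opt}
d(R')+|F\cap A(D_{R'})|\ \ge\ d(R')+\tau(D_{R'})\ \ge\ k\ \ge\ d(R)+|F\cap A(D_{R'})|.
\end{equation}
Hence $R$ is linked. Choose $S\in\cS_x$ with $S\subseteq R$ and $\lambda(S)=d(R)=:c$. Then $R\subseteq M:=M(S)$, and equality holds throughout~\eqref{eq-opt} for $R'=M$. Thus $\tau(D_M)=k-c$, and $F$ is the disjoint union of $\out(R)$ and a minimum feedback arc set $F_1$ of $D_M$. The set $R$ is tight for $\cP_S$.

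It remains to decompose $F_1$. The digraph $(D_M)^{X\setminus\{x\}}$ is obtained from $D^X$ by deleting $M\cup\{x^-\}$. Let $J_1$ be tight in it for some $\cP_1\in\cF_1$, and put $J=J_1\cup M\cup\{x^-\}$. The arcs leaving $J$ in $D^X$ are those leaving $J_1$ in the smaller digraph, together with a subset $Z'$ of $\out(M)$. So $J$ is tight for $\cP_1\cup Z'\in\cF$. Since $Z'\cup Z_1\subseteq Z$, the decomposition of $F_1$ given by induction has the required form.
\end{proof}

A single flow can have arbitrarily many tight sets, and their cuts can be independent modulo coboundaries. The next lemma shows that this cannot happen once almost every arc lies in a tight cut.

\begin{lemma}
\label{lem-dim}
Let $G$ be an acyclic digraph, let $\cF$ be a family of $q$ flows with at most $k$ paths each, and let $Z$ be a set of arcs. Suppose that every arc outside $Z$ leaves a set that is tight for a member of $\cF$. Then, for each $\cP\in\cF$, the incidence vectors of the sets $\out(J)$ with $J$ tight for $\cP$ span a space of dimension at most
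\[
1+2|Z|+2qk^2(2k+1)
\]
modulo $\Cob(G)$.
\end{lemma}
\begin{proof}
We may assume that $\cP$ has a tight set. Fix a topological ordering $<$ of $G$. The \emph{residual digraph} is obtained by reversing the arcs of $\cP$. A separating set is tight exactly when no residual arc leaves it.

Take a maximal chain $J_0\subset J_1\subset\dots\subset J_t$ of tight sets, and put $K_i=J_i\setminus J_{i-1}$. Each $K_i$ is a strong component of the residual digraph. Otherwise, adding a terminal strong component of $K_i$ to $J_{i-1}$ would lengthen the chain. Since $J_0$ and $J_t$ are the smallest and largest tight sets, every tight set is the union of $J_0$ and some of the $K_i$.

Let $\partial_{\cP}Y$ be obtained from $\partial Y$ by setting to zero the coordinates of arcs not in $\cP$. It is additive on disjoint sets, and for tight $J$ it is the incidence vector of $\out(J)$. So the space in question is contained in the span of $\partial_{\cP}J_0$ and the vectors $\partial_{\cP}K_i$.

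Call $K_i$ \emph{essential} if it contains a node of $\cP$ and some arc $g_i$ not in $\cP$ has exactly one end $y_i$ in $K_i$. If $K_i$ is not essential, then $\partial_{\cP}K_i$ is $0$ or $\partial K_i$. It thus suffices to count the essential components. Fix $g_i$ for each of them. At most $2|Z|$ have $g_i\in Z$, and we discard these.

For every remaining $K_i$, some path $P\in\cP$ has nodes $a_i,b_i\in K_i$ with $a_i\le y_i\le b_i$. This is clear if $K_i=\{y_i\}$. Otherwise $y_i$ lies on a residual cycle in $K_i$. That cycle has an arc $b_ia_i$ with $a_i<b_i$ and $a_i\le y_i\le b_i$, which must be a reversed arc of $\cP$. Furthermore, $g_i$ leaves a set $C_i$ that is tight for some $\cQ\in\cF$, and so $g_i$ lies on a path $P'\in\cQ$.

Group the components according to $P$, $\cQ$, $P'$, and whether $y_i$ is the head or the tail of $g_i$. There are at most $2qk^2$ groups. We show that each has at most $2k+1$ members.

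Put $B_i=J_i$ if $y_i$ is the head of $g_i$, and $B_i=J_{i-1}$ if it is the tail. Since $g_i$ leaves no set that is tight for $\cP$, it enters $B_i$ in both cases. If $i<i'$ are in the same group, then $b_i\in J_i$ and $a_{i'}\notin J_i$, so $b_i$ precedes $a_{i'}$ on $P$. Therefore $y_i<y_{i'}$, and $g_i$ strictly precedes $g_{i'}$ on $P'$.

Renumber the members of one group as $1,\dots,p$, keeping their order. Then $B_1\subseteq\dots\subseteq B_p$. Replacing $C_j$ by $C_1\cup\dots\cup C_j$, we may also assume that $C_1\subseteq\dots\subseteq C_p$. The set $C_j$ is still tight for $\cQ$, and it meets $P'$ in the initial segment ending at the tail of $g_j$.

Let $j\ge2$ and $Y=C_{j-1}\cup B_{j-1}$. The set $Y\cap B_j$ lies between $B_{j-1}$ and $B_j$, so it separates $\cP$ and $d(Y\cap B_j)\ge d(B_j)$. By~\eqref{eq-sub}, the set $Y'=Y\cup B_j=C_{j-1}\cup B_j$ satisfies $d(Y')\le d(Y)$. In the same way $d(Y'\cap C_j)\ge d(C_j)$. Moreover, $g_j$ goes from $C_j\setminus Y'$ to $Y'\setminus C_j$. Hence~\eqref{eq-sub} gives
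\[
d(C_j\cup B_j)\ \le\ d(Y')-1\ \le\ d(C_{j-1}\cup B_{j-1})-1.
\]
As $d(C_1\cup B_1)\le2k$, we conclude that $p\le2k+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-dim}]
The heads of a minimum feedback arc set form a feedback vertex set $X$ with $|X|\le k$. Let $\cF$ and $Z$ be given by Lemma~\ref{lem-flows}, and put $Q=Q(k,k)=8^k(k!)^2$. Every arc lies in a minimum feedback arc set, so Lemma~\ref{lem-dim} applies to $D^X$, $\cF$ and $Z$.

By Lemma~\ref{lem-flows}, the incidence vector of a minimum feedback arc set is a sum of incidence vectors of tight cuts and a vector supported on $Z$. The space $\Cob(D)$ has codimension at most $|X|$ in $\Cob(D^X)$. The dimension we seek is therefore at most
\[
Q\bigl(1+2kQ+2Qk^2(2k+1)\bigr)+kQ+k\ \le\ 11k^3Q^2=f(k).\qedhere
\]
\end{proof}

\section{Facets of exponential size}
\label{sec-large}

We prove Theorem~\ref{th-lower} by constructing a critical digraph $H$ whose split digraph supports a facet. The idea is as follows. The digraph has $k-1$ disjoint cycles. A feedback vertex set of size $k-1$ would have to choose $r$ bits, which encode an integer $x$. One half of $H$ then forces the node deleted from a long cycle to be at position at least $x$, and the other half forces it to be at position at most $x-1$. Every value of $x$ needs arcs of its own.

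\subsection{The construction}

Fix $r\ge1$. A \emph{wire} $W$ is a cycle on nodes $0,1,\dots,n(W)$, in this order. The \emph{left half} of $H$ has \emph{main} wires $W_0,\dots,W_r$ with $n(W_j)=2^j$. It also has \emph{auxiliary} wires $U_j^c$ with $n(U_j^c)=2^{j-1}$, for $1\le j\le r$ and $c\in\{0,1\}$. The ordered pairs $(W_{j-1},U_j^c)$ and $(U_j^c,W_j)$ are called \emph{links}. For $0\le y<2^{j-1}$ we add \emph{cross arcs}
\begin{itemize}
\item from node $y$ of $W_{j-1}$ to node $y+1$ of $U_j^c$;
\item from node $y$ of $U_j^c$ to node $2y+1+c$ of $W_j$.
\end{itemize}
Each link $\ell=(U,W)$ also has a \emph{switch}, which is a cycle on two new nodes $p_\ell,q_\ell$. We add an arc from the last node $n(W)$ of $W$ to $p_\ell$, and an arc from $p_\ell$ to node $0$ of $U$.

The \emph{right half} is a copy of the left half with all arcs reversed and with the nodes of each wire $W$ renumbered by $y\mapsto n(W)-y$. We mark copies with a bar, and we identify $\bar W_r$ with $W_r$ according to the new numbering. The copy of a link $\ell=(U,W)$ is the link $\bar\ell=(\bar W,\bar U)$. Its switch is attached by the same rule as above.

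Put $\ell_j=(U_j^1,W_j)$. The links $\ell_j$ and $\bar\ell_j$ are \emph{special}. We add a last node $z$, with a cycle $z\,q_{\ell_j}\,q_{\bar\ell_j}\,z$ for each $j$. We also join $z$ by two opposite arcs to $q_\ell$ for every link $\ell$ that is not special, to node $1$ of $W_0$, and to node $0$ of $\bar W_0$. This completes $H$.

Exchanging the halves gives an involution $\theta$ that fixes $z$ and reverses all arcs. The wires fall into \emph{layers} $0,\dots,4r$: the wire $W_j$ is in layer $2j$, the wires $U_j^c$ are in layer $2j-1$, and $\theta$ maps layer $i$ to layer $4r-i$. Every cross arc goes up by one layer. There are $6r+1$ wires and $8r$ switches, so together they form $k-1$ disjoint cycles, where $k=14r+2$.

Given bits $\beta_1,\dots,\beta_r$, define $x_0=1$ and $x_j=2x_{j-1}-1+\beta_j$. Then $(\beta_1,\dots,\beta_j)\mapsto x_j$ is a bijection onto $\{1,\dots,2^j\}$, and complementing all bits replaces $x_j$ by $2^j+1-x_j$. Nodes $y$ of $U$ and $w$ of $W$ \emph{respect} the link $(U,W)$ if no cross arc goes from a node smaller than $y$ in $U$ to a node larger than $w$ in $W$. This remains true if $y$ is decreased or $w$ is increased.

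\subsection{The minimum feedback vertex sets}

\begin{claim}
\label{cl-lower}
Every feedback vertex set of $H$ has at least $k$ nodes.
\end{claim}
\begin{proof}
Suppose that a feedback vertex set $S$ has fewer than $k$ nodes. Then it consists of one node $\pi(W)$ of each wire $W$ and one node of each switch. Since $z\notin S$, we have $\pi(W_0)=1$ and $\pi(\bar W_0)=0$. For the same reason, $S$ contains $q_\ell$ for all links that are not special, and at least one of $q_{\ell_j},q_{\bar\ell_j}$ for each $j$.

If $\ell=(U,W)$ and $q_\ell\in S$, then $\pi(U)$ and $\pi(W)$ respect $\ell$. Otherwise some cycle would avoid $S$: it goes from $p_\ell$ along an initial segment of $U$, a cross arc, and a final segment of $W$.

Let $\beta_j=1$ if $q_{\ell_j}\in S$, and $\beta_j=0$ otherwise. If $\pi(W_{j-1})\ge x_{j-1}$, then $\pi(U_j^{\beta_j})\ge x_{j-1}$, and so $\pi(W_j)\ge x_j$. Thus $\pi(W_r)\ge x_r$. The same argument in the right half, with the complementary bits, gives $2^r-\pi(W_r)\ge2^r+1-x_r$. This is a contradiction.
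\end{proof}

For a set $S$ of nodes of $H$, let $F_S=\{v^-v^+\mid v\in S\}\subseteq A(\widehat H)$.

\begin{claim}
\label{cl-sets}
The digraph $H$ has the following feedback vertex sets of size $k$.
\begin{enumerate}[(A)]
\item Any set consisting of $z$, one node of each wire and one node of each switch, provided that it contains all nodes $p_\ell$, or the first node of every wire, or the last node of every wire.
\item For every link $\ell$, a set containing $p_\ell$ and $q_\ell$.
\item For every wire $W$ and all nodes $v<u$ of $W$, a set $S$ containing $v$ and $u$. If $n=n(W)\ge2$, then $\widehat H-F_S$ has a topological ordering in which the nodes coming from $W$ appear in the order
\[
u^+,\dots,n^+,\qquad v^+,\dots,u^-,\qquad 0^-,\dots,v^-,
\]
and in which the heads of all cross arcs leaving $W$ come after $u^-$.
\end{enumerate}
\end{claim}
\begin{proof}
In case (A), every node $p_\ell$ is deleted, or becomes a sink, or becomes a source. The remaining nodes $q_\ell$ then lie on no cycle. Neither do the nodes of the wires, because cross arcs go up.

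We treat (B) and (C) together. Fix bits $\beta_1,\dots,\beta_r$, to be specified below. The \emph{high} node of $W_j$ and $\bar W_j$ is $x_j$, and that of $U_j^c$ and $\bar U_j^c$ is $x_{j-1}$. The \emph{low} node of a wire is the one just before its high node. The \emph{spine} is the sequence
\[
W_0,\ U_1^{\beta_1},\ W_1,\ \dots,\ U_r^{\beta_r},\ W_r,\ \bar U_r^{1-\beta_r},\ \bar W_{r-1},\ \dots,\ \bar U_1^{1-\beta_1},\ \bar W_0.
\]
The wires $U_j^0$ and $\bar U_j^0$ that are not on the spine are called \emph{spare}. We need two facts.
\begin{enumerate}[(i)]
\item A link between consecutive wires of the spine is respected by their high nodes, and also by their low nodes.
\item The high node of a spare wire $U_j^0$, and the low node of a spare wire $\bar U_j^0$, respect both links of that wire, whether the high or the low node is taken on the other wire.
\end{enumerate}
For links $(W_{j-1},U_j^c)$ these facts are immediate. For $(U_j^c,W_j)$, a cross arc starting before the high node ends at a node at most $2x_{j-1}-1+c$. This equals $x_j$ on the spine, and $x_j-1$ if the wire is spare. A cross arc starting before the low node ends at a node at most $x_j-2$. The right half follows by applying $\theta$, which complements the bits and exchanges high and low.

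In case (C), let $W^*=W$, and choose the bits so that $W$ is on the spine with high node $u$. In case (B), let $W^*$ be the auxiliary wire of $\ell$, and choose the bits so that it is on the spine. Declare $\ell_j$ to be \emph{off} if $\beta_j=0$, and $\bar\ell_j$ to be off if $\beta_j=1$. For these links put $p$ in $S$, and for all other links put $q$ in $S$. In case (B), also declare $\ell$ to be off and add $p_\ell$ to $S$. The auxiliary wire of an off link is called \emph{idle}. Its other link is not off. Complete $S$ by taking
\begin{itemize}
\item the high node of each spine wire before $W^*$, and the low node of each one after $W^*$;
\item the node named in (ii) on each spare wire;
\item the nodes $v$ and $u$ of $W^*$, in case (C);
\item the last node of an idle wire that is the first member of its off link, and node $0$ of an idle wire that is the second member.
\end{itemize}
Then $|S|=k$, and $S$ contains node $1$ of $W_0$ and node $0$ of $\bar W_0$.

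We now order $\widehat H$. For each wire, the arcs of $F_S$ cut the path $0^-,0^+,\dots,n^+$ into two or three parts. Give these parts, from first to last, the following \emph{offsets}:
\[
\begin{array}{ll}
5,2,0&\text{for $W^*$ in case (C);}\\
2,0&\text{for an idle wire whose last node is in $S$;}\\
5,2&\text{for an idle wire whose node $0$ is in $S$;}\\
5,0&\text{for every other wire.}
\end{array}
\]
A node in layer $i$ has \emph{height} $4i$ plus the offset of its part. Each arc $n^+0^-$ increases the height. A cross arc increases it unless it goes from offset $5$ to offset $0$. This does not happen at an idle wire, where all ends of cross arcs have offset $2$. By (i) and (ii), it does not happen elsewhere either.

If a link $\ell'=(U,U')$ is not off and $U$ is in layer $i$, then the last node of the path of $U'$ has height $4i+4$, and the first node of the path of $U$ has height $4i+5$. We give height $4i+9/2$ to $p_{\ell'}^-$ and $p_{\ell'}^+$.

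Let $S_0$ consist of the switch nodes in $S$, node $1$ of $W_0$, and node $0$ of $\bar W_0$. Put the nodes $w^+$ with $w\in S_0$ first, and the nodes $w^-$ with $w\in S_0$ last. The node $z$ and the nodes $q_{\ell'}\notin S$ induce an acyclic subdigraph of $H$, and all their other neighbours are in $S_0$. Put their copies next after the initial nodes, in topological order. Arrange all remaining nodes by height, following the arcs within each part and placing $p_{\ell'}^-$ before $p_{\ell'}^+$. The only backward arcs are those of $F_S$. So $S$ is a feedback vertex set, and the ordering has the properties stated in (C).
\end{proof}

Hence $\varphi(H)=\tau(\widehat H)=k$, and all sets in Claim~\ref{cl-sets} are minimum.

\begin{claim}
\label{cl-crit}
The digraph $H$ is critical.
\end{claim}
\begin{proof}
Suppose that a minimum feedback vertex set $S$ contains $v$ and all in-neighbours of $v$ other than $u$. Then $S\setminus\{v\}$ is a feedback vertex set of $H-uv$. The same holds for $S\setminus\{u\}$ if $S$ contains $u$ and all out-neighbours of $u$ other than $v$. We find such a set for each arc, up to the symmetry $\theta$.

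For an arc $uv$ of a wire, take a set of type (A) containing all $p_\ell$. It can be chosen to contain $u$ and the heads of its cross arcs, since these lie on distinct wires. The head $w$ of a cross arc of the left half has only one other in-neighbour, namely $w-1$, so (C) applies. Type (C) also covers the two arcs between $z$ and $W_0$.

The nodes $p_\ell$ and $q_\ell$ have in-degree and out-degree $2$. For the arcs $p_\ell q_\ell$ and $q_\ell p_\ell$, take a set of type (A) containing all the nodes $p$ and both neighbours of $p_\ell$ on wires. For the other arcs at $p_\ell$ or $q_\ell$, use (B).
\end{proof}

\subsection{The facet}

Call a pair of nodes of $\widehat H$ \emph{free} if, for some minimum feedback vertex set $S$ of $H$, neither node is reachable from the other in $\widehat H-F_S$. Then there are two optimal orderings that differ only by exchanging these two nodes in consecutive positions. Note that $\theta$ extends to $\widehat H$ by $v^\pm\mapsto(\theta v)^\mp$, and that it preserves free pairs.

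\begin{claim}
\label{cl-free}
Every pair of nonadjacent nodes of $\widehat H$ is free, except possibly the pairs $\{u^+,v^-\}$ where $v<u$ lie on the same wire.
\end{claim}
\begin{proof}
Let the pair come from distinct nodes $u,v$ of $H$. If $S$ is of type (A) and contains all $p_\ell$, then no path of $\widehat H-F_S$ joins a copy of a node $q_\ell$ to a copy of a node of a wire, in either direction. So we may assume that $\{u,v\}$ does not consist of a node $q_\ell$ and a node of a wire.

Then some set $S$ of Claim~\ref{cl-sets} contains both $u$ and $v$. Use (C) if they are on the same wire, (B) if they are in the same switch, and (A) otherwise. In $\widehat H-F_S$, the nodes $u^-,v^-$ are sinks and $u^+,v^+$ are sources. So $\{u^-,v^-\}$ and $\{u^+,v^+\}$ are free.

Now consider $\{u^+,v^-\}$, where $uv$ is not an arc of $H$. This pair is free if some minimum $S$ contains $v$ and all out-neighbours of $u$. Up to $\theta$, the following cases remain.
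\begin{itemize}
\item The node $u$ is on a wire, and $v$ is $z$, a node $p_\ell$, or a node of another wire. Choose $S$ of type (A) containing all $p_\ell$ and all out-neighbours of $u$. We can include $v$ too, unless its wire contains an out-neighbour of $u$. In that case $v$ is in a higher layer than $u$. So $v^-$ does not reach $u^+$, and $u^+$ does not reach $v^-$ either.
\item Neither node is on a wire, and either $u=p_\ell$, or $u=q_\ell$ and $v$ is not one of the nodes $p$. Some set of type (A) containing the first node of every wire contains $v$ and both out-neighbours of $u$.
\item Both nodes are on the same wire, and $v\ge u+2$. Apply (C) to $u+1$ and $v$. Then $v^-$ is a sink, and it precedes $u^+$ in a topological ordering.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-lower}]
The digraph $\widehat H$ has no opposite or parallel arcs, and it has more than $2^{r+1}>2^{k/14}$ nodes. The inequality
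\begin{equation}
\label{eq-big}
\sum_{ij\in A(\widehat H)}x_{ji}\ \ge\ k
\end{equation}
is valid and defines a nonempty proper face of the linear ordering polytope on the nodes of $\widehat H$. Consider a linear function that is constant on this face. Up to an additive constant, it has the form $\sum_{w\prec w'}b(w,w')$ with $b(w,w')=-b(w',w)$. Clearly $b$ vanishes on free pairs. We show that it vanishes on the other nonadjacent pairs as well.

Let $W$ be a wire, put $n=n(W)$, and let $1\le u\le n-1$. For $0\le v<u$, take the optimal ordering given by Claim~\ref{cl-sets}(C), and move $u^+$ to the position just after $u^-$. The arc $u^-u^+$ becomes forward, the arc $u^+(u+1)^-$ becomes backward, and the cross arcs leaving $u^+$ stay forward. So the new ordering is optimal too. The nodes outside $W$ that $u^+$ passes are not adjacent to it, and hence form free pairs with it. Therefore
\begin{equation}
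\label{eq-row}
\sum_{w\in\{(u+1)^-,\dots,n^+\}}b(u^+,w)+\sum_{w\in\{v^+,\dots,u^-\}}b(u^+,w)=0.
\end{equation}
Subtracting the equations for $v$ and $v-1$ gives $b(u^+,(v-1)^+)+b(u^+,v^-)=0$. The first term vanishes by Claim~\ref{cl-free}, so $b(u^+,v^-)=0$ for $1\le v<u$.

Next, take a set of type (A) that contains $u$ and all $p_\ell$, and a topological ordering that lists the wires layer by layer. The same move now takes $u^+$ past all other nodes coming from $W$. Comparing with~\eqref{eq-row} for $v=0$, we get $b(u^+,0^-)=0$.

The pairs $\{n^+,v^-\}$ with $1\le v\le n-1$ are images under $\theta$ of pairs just treated. The function $(w,w')\mapsto b(\theta w',\theta w)$ satisfies the same hypothesis as $b$, so $b$ vanishes on these pairs too. The only pair left, $\{n^+,0^-\}$, is adjacent.

Thus, up to a constant, our function is the total weight of the backward arcs for some weights $c\in\R^{A(\widehat H)}$. All minimum feedback arc sets have the same weight $\gamma$, so they are orthogonal to $c-(\gamma/k)\mathbf 1$. By Claim~\ref{cl-crit} and Lemma~\ref{lem-split}, the vector $c$ is constant. Hence~\eqref{eq-big} defines a facet, and its level is $k$.
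\end{proof}

These facets also show that Theorem~\ref{th-dfj} does not extend directly to all facets. Define the \emph{gap} of a facet~\eqref{eq-normal} as $k$ minus the minimum of its left-hand side over the relaxation given by the equations, the bounds and the triangle inequalities. A graphical inequality has gap at least half its subdefect: take $x_{vw'}=x_{wv'}=0$ for every edge $vw$, and the value $1/2$ on all other pairs. So, by Theorem~\ref{th-dfj}, bounding the gap bounds the degrees in the support of a graphical facet. The relaxation implies all cycle inequalities, and $\widehat H$ has $k-1$ disjoint cycles, so~\eqref{eq-big} has gap at most $1$. Yet the node $z^+$ has out-degree $7r+2$.

\end{document}
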